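\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,times}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exam}{Example}

\newcommand{\de}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\om}{\mathcal{O}_M}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\par\vskip0.4truecm}

\begin{document}

\title{A short construction of the Frobenius manifold of the dispersionless
Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Raimondo's theorem that the logarithmic energy with
quadratic external field is the potential of a Frobenius structure on the
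Schwartz space. The flatness of the metric and all the covariant derivatives of
the potential come from one integration by parts. Associativity and the
principal hierarchy, which contains the dKP flows, come from Tricomi's identity
for the Hilbert transform. No calculus of singular kernels and no genericity
assumption is needed.
\end{abstract}

\section*{Introduction}

Dubrovin's theory attaches to a Frobenius manifold of dimension $N$ an
integrable hierarchy of $N$-component quasilinear systems in one space
dimension \cite{du96,duzh01}. Equations in two space dimensions call for
manifolds of infinite dimension. Carlet, Dubrovin and Mertens built one for the
dispersionless $2D$ Toda hierarchy \cite{cdm}, and their method has been carried
over to other hierarchies \cite{wuxu,mwz}. For the dispersionless
Kadomtsev--Petviashvili (dKP) equation
$\de_x(A^0_t-A^0A^0_x)=A^0_{yy}$, Raimondo \cite{rai} started instead from the
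Vlasov equations
\begin{equation}\label{vlasov}
f_y=pf_x-A^0_xf_p,\qquad f_t=(p^2+A^0)f_x-(pA^0_x+A^1_x)f_p,
\end{equation}
where $A^k=\int p^kf\,dp$. He found a Frobenius structure of charge $-1$ on the
Schwartz space, with potential
\begin{equation}\label{F}
F=\frac12\iint\log|p-q|\,f(p)f(q)\,dp\,dq+\frac12\int p^2f(p)\,dp,
\end{equation}
and he constructed its principal hierarchy.

The proofs in \cite{rai} work with products of delta functions, their
derivatives, principal values and negative powers of $f'$. Each axiom takes a
separate computation, and several of these, associativity among them, are only
outlined. Our purpose is to prove the same results, Theorems 1--4 of
\cite{rai}, briefly and completely, at every real or complex $f$. The proof
rests on two observations.

The first is that a tangent vector $-af'$ transports the measure $df=f'dp$ with
velocity $a$. Once $F$ is written in terms of $df$, a covariant derivative
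therefore just differentiates the integrand. One formula gives $\nabla^mF$ for
all $m$. The case $m=3$ identifies the potential and shows that the metric is
invariant, and the case $m=4$ is the compatibility of the product with the
connection. The second observation is that one operator $J$ turns
multiplication by any tangent vector into multiplication by a function. Since
everything is polynomial in $f$, and $J$ is the identity at $f=0$, the product
is associative.

Most of the ingredients have earlier versions. The structure itself is
Raimondo's, as is the use of Tricomi's identity for the hierarchy; the metric
and its flatness are due to Gibbons and Raimondo \cite{gr}. Differentiation
along a transported measure is the standard calculus on Wasserstein space
\cite{lott}. Finite sums of the same shape as our integrals occur in the WDVV
solutions of the waterbag reductions, studied by Chang \cite{chang}, Ferguson
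and Strachan \cite{fs} and Pavlov \cite{pavlov}; in \cite{fs} associativity is
obtained from the critical values of a superpotential at a generic point.
Operators like $J$ diagonalize the linearized Vlasov--Poisson equation in the
work of Morrison and Pfirsch \cite{mp,morrison}, and they underlie Teshukov's
characteristic form of the long wave equations \cite{tesh}. Finally, Tricomi's
identity is of Rota--Baxter type. Szablikowski \cite{szab} has built Frobenius
manifolds from such identities, with applications to Laurent series and
meromorphic functions. We use none of these results in the proofs.

In Section \ref{sec:setup} we fix the analytic setting and recall the structure
and the axioms. We verify the axioms in Section \ref{sec:frob} and construct the
principal hierarchy in Section \ref{sec:hier}. Section \ref{sec:coord} relates
the argument to flat and canonical coordinates. The hodograph formula of
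\cite{rai} is not discussed.

\section{Frobenius structures on the Schwartz space}\label{sec:setup}

\subsection{Schwartz functions and the Hilbert transform}

Let $\sch$ be the Schwartz space of the line, real or complex. Let $\om$ be the
space of smooth functions all of whose derivatives grow at most polynomially, so
that $\om\cdot\sch\subset\sch$. A prime denotes $\de_p$. For $\phi\in\sch$ put
$$T\phi(p)=\mathrm{p.v.}\!\int\frac{\phi(q)}{p-q}\,dq .$$
This is the Fourier multiplier $-i\pi\sgn\xi$. Hence $T\phi$ is bounded together
with all its derivatives, $T$ commutes with $\de_p$, and
$\int\phi\,T\psi=-\int\psi\,T\phi$. From the definition we also have
\begin{equation}\label{Tp}
T(p\phi)=p\,T\phi-\int\phi\,dp .
\end{equation}

The points of the manifold are the functions $f\in\sch$, and we set
$$\la=p+Tf\in\om .$$
We write $D_Y$ for the derivative with respect to $f$ in the direction
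$Y\in\sch$. Thus $D_Yf=Y$ and $D_Y\la=TY$, while $\la'=1+Tf'$. We need Tricomi's
identity \cite{tricomi} in the following form.

\begin{lemma}\label{lem:tric}
Let $\de$ stand for either $\de_p$ or $D_Y$. For every $\psi\in\sch$,
$$T\big(\psi\,\de\la+\de f\,T\psi\big)=\de\la\,T\psi-\pi^2\psi\,\de f .$$
\end{lemma}
\pf
Put $\phi=\de f$. Then $\de\la=\kappa+T\phi$ with $\kappa=1$ or $0$, and the
terms containing $\kappa$ agree. What remains is
$T(\psi\,T\phi+\phi\,T\psi)=T\phi\,T\psi-\pi^2\phi\psi$. After a Fourier
transform, this follows from
$\sgn(\xi+\zeta)(\sgn\xi+\sgn\zeta)=\sgn\xi\sgn\zeta+1$ for $\xi\zeta\ne0$.
\epf

\subsection{Vector fields}

As in \cite{rai}, the Frobenius algebra at $f$ lives on the subspace
$$\V_f=\{X_a:\ a\in\om\}\subset\sch,\qquad X_a:=-af' .$$
A \emph{vector field} is a map $f\mapsto X_a$ whose \emph{coefficient}
$a=a[f]\in\om$ depends smoothly on $f$. This means that, for every smooth
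finite-parameter family $f_t$ in $\sch$, the function $a[f_t](p)$ is smooth in
$(t,p)$ and each of its derivatives is polynomially bounded in $p$, locally
uniformly in $t$. In the complex case we also ask $D_Ya$ to be complex linear in
$Y$. The chain rule and the symmetry of second derivatives hold for such maps
\cite[Chapter I]{km}. The commutator is $[X,Y]=D_XY-D_YX$.

A vector field determines its coefficient, even where $f'$ vanishes on an
interval. Indeed, for all but countably many $\epsilon$ the derivative of
$f+\epsilon e^{-p^2}$ vanishes on no interval, and $a$ is continuous in
$\epsilon$.

\subsection{The structure and the axioms}

The metric, the Christoffel symbols and the structure constants of \cite{rai}
are the kernels
\begin{gather*}
\eta_{(p\,q)}=-\frac{\delta(p-q)}{f'(p)},\qquad
\Gamma\tbinom{p}{q\,r}=\frac{\delta'(q-p)\,\delta(q-r)}{f'(q)},\\
c\tbinom{p}{q\,r}=\frac{\delta(p-r)}{p-q}+\frac{\delta(p-q)}{q-r}
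-\frac{f'(p)}{f'(q)}\frac{\delta(q-r)}{p-q}
-\frac{\la'(p)}{f'(p)}\,\delta(q-r)\,\delta(q-p).
\end{gather*}
Applied to two vectors they give the following formulae, which we take as the
definitions:
\begin{align}
\eta(X,Y)&=-\int\frac{XY}{f'}\,dp,\label{eta}\\
\nabla_YX&=D_YX-\Big(\frac{XY}{f'}\Big)',\label{nabla}\\
X\circ Y&=X\,TY+Y\,TX-f'\,T\Big(\frac{XY}{f'}\Big)-\la'\,\frac{XY}{f'}.\label{prod}
\end{align}
Here $X_aY/f'$ means $-aY$. The formulae thus make sense as soon as one argument
is of the form $X_a$; the other may be any Schwartz function. If both arguments
lie in $\V_f$, then $X_aX_b/f'=-aX_b=-bX_a$ depends only on the two vectors.
The unity and the Euler field are
$$e=X_1=-f',\qquad E=f-pf'=f+X_p .$$

These data form a \emph{Frobenius structure of charge $d$} if the following
conditions hold on $\V$.
\begin{enumerate}
\item The form $\eta$ is non-degenerate. The connection $\nabla$ is
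torsion-free, preserves $\eta$ and is flat, and $\nabla e=0$.
\item The product is commutative and associative, with unity $e$.
\item The tensor $c(X,Y,Z)=\eta(X\circ Y,Z)$ and its covariant derivative
$\nabla c$ are totally symmetric.
\item $\nabla\nabla E=0$, and
\begin{align}
[E,X\circ Y]-[E,X]\circ Y-X\circ[E,Y]&=X\circ Y,\label{E1}\\
D_E\,\eta(X,Y)-\eta([E,X],Y)-\eta(X,[E,Y])&=(2-d)\,\eta(X,Y).\label{E2}
\end{align}
\end{enumerate}
A \emph{potential} is a functional whose third covariant derivative is $c$.

\section{Construction of the Frobenius manifold}\label{sec:frob}

Each of the four subsections below proves the axiom with the same number. We
write $df(p)=f'(p)\,dp$ and $\Delta a=a(p)-a(q)$. The quotient
$\Delta a/(p-q)=\int_0^1a'(q+s(p-q))\,ds$ is smooth, with polynomially bounded
derivatives.

\subsection{The flat metric}

To a vector field $X_a$ we attach the \emph{material derivative}
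$$\D_a=D_{X_a}+a(p)\,\de_p .$$
It is a derivation with $\D_af=0$ and $\D_ap=a$. When it acts on a function of
$p$ and $q$, we add the term $a(q)\,\de_q$.

\begin{lemma}\label{lem:transport}
Suppose that, along smooth families $f_t$, the function $\Phi[f_t](p,q)$ is
$C^1$ in $(t,p,q)$, and that it and its first derivatives are polynomially
bounded in $(p,q)$, locally uniformly in $t$. Then
$$D_{X_a}\iint\Phi\,df(p)\,df(q)=\iint\D_a\Phi\,df(p)\,df(q).$$
The same holds for single integrals.
\end{lemma}
\pf
Differentiate under the integral sign, use $D_{X_a}f'=-(af')'$, and integrate by
parts in each variable.
\epf

Since $D_YX_b=-f'D_Yb-bY'$, the definition \eqref{nabla} gives, for every
$Y\in\sch$,
\begin{equation}\label{nabla2}
\nabla_YX_b=b'\,Y-f'D_Yb,\qquad\text{and in particular}\qquad
\nabla_{X_a}X_b=X_{\D_ab}.
\end{equation}

\begin{prop}\label{prop:flat}
The metric $\eta$ is non-degenerate on $\V_f$. The connection $\nabla$ is
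torsion-free, preserves $\eta$ and is flat, and $\nabla e=0$.
\end{prop}
\pf
We have $\eta(X_a,X_b)=\int bX_a\,dp=-\int ab\,df$. The first expression shows
that $\eta$ is non-degenerate. The second, with Lemma \ref{lem:transport} and
the Leibniz rule, shows that $\nabla\eta=0$. The torsion vanishes because the
last term of \eqref{nabla} is symmetric. Hence $[X_a,X_b]=X_r$ with
$r=\D_ab-\D_ba$. The second order terms cancel in the commutator of two material
derivatives, leaving
$$[\D_a,\D_b]=D_{[X_a,X_b]}+r\,\de_p=\D_r .$$
By \eqref{nabla2}, this says that the curvature is zero. Taking $b=1$ in
\eqref{nabla2} gives $\nabla e=0$.
\epf

\subsection{The algebra}

For $a\in\om$ and $Y\in\sch$, the definition \eqref{prod} reads
\begin{gather}
X_a\circ Y=W_a\,Y-f'\,B_aY,\label{V}\\
W_a:=a\la'-T(af'),\qquad B_aY:=a\,TY-T(aY).\notag
\end{gather}
For $Y=X_b$ it gives $X_a\circ X_b=X_{a*b}$, where
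$a*b=\la'ab+T(abf')-a\,T(bf')-b\,T(af')$. Since $\la'=1+Tf'$, the singular
integrals combine into an ordinary one:
\begin{equation}\label{star}
(a*b)(p)=a(p)b(p)+\int\frac{\Delta a\,\Delta b}{p-q}\,df(q).
\end{equation}

The next lemma says that \eqref{V} remains true when $f$ is replaced by $\la$
and the vectors by their images under $T$.

\begin{lemma}\label{lem:key}
For $a\in\om$ and $Y\in\sch$ we have $T(X_a\circ Y)=W_a\,TY-\la'B_aY$.
\end{lemma}
\pf
Group the terms of \eqref{V} as
$$X_a\circ Y=\big(aY\la'+f'\,T(aY)\big)-\big(af'\,TY+Y\,T(af')\big).$$
Apply Lemma \ref{lem:tric} to the first group with $\de=\de_p$, $\psi=aY$, and
to the second with $\de=D_Y$, $\psi=af'$. The two terms $\pi^2af'Y$ cancel. We
are left with $\la'\,T(aY)-TY\,T(af')$, which equals $W_a\,TY-\la'B_aY$.
\epf

\begin{thm}\label{thm:alg}
The product \eqref{prod} makes $\V_f$ a commutative associative algebra with
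unity $e$.
\end{thm}
\pf
By \eqref{star}, the space $\V_f$ is closed under the product, the product is
commutative, and $1*b=b$. Define $J:\sch\to\sch$ by $JY=\la'Y-f'\,TY$. When we
combine \eqref{V} with Lemma \ref{lem:key}, the terms $B_aY$ cancel and we get
\begin{equation}\label{J}
J(X_a\circ Y)=W_a\,JY .
\end{equation}
Therefore $J$ annihilates
$$C=X_a\circ(X_b\circ Y)-X_b\circ(X_a\circ Y).$$
Now keep $a,b\in\om$ and $Y\in\sch$ fixed, and replace $f$ by $\epsilon f$. Then
$C$ becomes a polynomial $C(\epsilon)$ with coefficients in $\sch$, and $J$
becomes $1+\epsilon J_1$, where $J_1Y=Y\,Tf'-f'\,TY$. If $C(\epsilon)$ were not
zero, its term of lowest degree would survive in
$(1+\epsilon J_1)C(\epsilon)=0$. Hence $C=0$. For a commutative product, this is
associativity.
\epf

\subsection{The potential}

Let $U(p)=\frac16p^3$ and $G(z)=\frac12z^2\log|z|-\frac34z^2$, so that
$G''=\log|z|$ and $G'''=1/z$. Integration by parts turns \eqref{F} into
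\begin{equation}\label{F2}
F=-\int U(p)\,df(p)-\frac12\iint G(p-q)\,df(p)\,df(q).
\end{equation}

\begin{thm}\label{thm:pot}
For every $m\ge0$,
\begin{multline}\label{Fm}
\nabla^mF(X_{a_1},\dots,X_{a_m})=-\int U^{(m)}(p)\,a_1\cdots a_m\,df(p)\\
-\frac12\iint G^{(m)}(p-q)\,\Delta a_1\cdots\Delta a_m\,df(p)\,df(q).
\end{multline}
Moreover $c=\nabla^3F$. Hence $F$ is a potential, and $c$ and $\nabla c$ are
totally symmetric.
\end{thm}
\pf
The function $z^mG^{(m)}(z)$ is a linear combination of $z^2\log|z|$ and $z^2$,
so it is $C^1$. The second integrand is the product of this function, at
$z=p-q$, with the smooth quotients $\Delta a_i/(p-q)$. Thus Lemma
\ref{lem:transport} applies to \eqref{Fm} for every $m$.

The case $m=0$ is \eqref{F2}. To pass from $m$ to $m+1$, differentiate
\eqref{Fm} along $X_b$, that is, apply $\D_b$ to the integrands. The terms in
which $\D_b$ falls on some $a_i$ are, by \eqref{nabla2}, exactly those that are
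subtracted in a covariant derivative. The remaining terms are \eqref{Fm} for
$m+1$, because $\D_bp=b$ and $\D_b(p-q)=\Delta b$.

Finally, \eqref{star} gives
$$c(X_a,X_b,X_r)=-\int abr\,df
-\iint\frac{\Delta a\,\Delta b}{p-q}\,r(p)\,df(p)\,df(q).$$
The fraction is odd under the exchange of $p$ and $q$, so we may replace $r(p)$
by $\frac12\Delta r$. The result is \eqref{Fm} for $m=3$. The symmetry of $c$
and of $\nabla c=\nabla^4F$ is visible in \eqref{Fm}.
\epf

\subsection{The Euler field}

\begin{thm}\label{thm:euler}
The field $E$ satisfies $\nabla\nabla E=0$ and the conditions \eqref{E1} and
\eqref{E2} with $d=-1$.
\end{thm}
\pf
For any $\sch$-valued field $Z$, formula \eqref{nabla} reads
$\nabla_{X_a}Z=\D_aZ+a'Z$. As $E=f+X_p$, $\D_af=0$ and $\D_ap=a$, we get
$\nabla_{X_a}E=a'f+X_a$. Since $\D_b(a')+b'a'=(\D_ba)'$, a second
differentiation gives
$$\nabla_{X_b}\nabla_{X_a}E=(\D_ba)'f+X_{\D_ba}=\nabla_{\nabla_{X_b}X_a}E,$$
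which is the first claim.

The flow of $E$ is the linear map $(R_tf)(p)=e^tf(e^{-t}p)$. It carries the
vector $X_a$ at $f$ to the vector $X_{R_ta}$ at $R_tf$. Rescaling the variables
in $\eta(X_a,X_b)=-\int ab\,df$ and in \eqref{star}, we find
$$\eta(R_tX,R_tY)=e^{3t}\eta(X,Y),\qquad R_tX\circ R_tY=e^tR_t(X\circ Y),$$
where the left sides are taken at $R_tf$. So the pull-back by $R_t$ multiplies
the metric by $e^{3t}$ and the product by $e^t$. The derivatives of these two
statements at $t=0$ are \eqref{E2}, with $2-d=3$, and \eqref{E1}.
\epf

All the axioms are now proved: $(\eta,\circ,e,E)$ is a Frobenius structure of
charge $-1$ with potential \eqref{F}. Its intersection form is
$g(a,b)=\int b\,(X_a\circ E)\,dp$, for $a,b\in\om$.

\begin{cor}
The intersection form is the second metric of \cite{gr,rai}, namely
$$g^{(p\,q)}=f'(p)f'(q)-\frac{f(p)f'(q)-f(q)f'(p)}{p-q}
+\delta(p-q)\,(f\la'-f'\la)(p).$$
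\end{cor}
\pf
By \eqref{Tp} we have $TE=\la-p\la'$, and so $JE=f\la'-f'\la$. Using \eqref{V},
and then \eqref{Tp} once more,
\begin{align*}
X_a\circ E&=a\,JE-E\,T(af')+f'\,T(aE)\\
&=(f\la'-f'\la)\,a-f\,T(af')+f'\,T(af)+f'\!\int af'\,dp .
\end{align*}
As an operator on $a$, this has the stated kernel.
\epf

\section{The principal hierarchy}\label{sec:hier}

\subsection{The recursion}

Call a function $k(u,v)$ \emph{admissible} if it is smooth (entire, in the
complex case), if $k(0,v)=0$, and if each of its derivatives is polynomially
bounded in $v$ while $u$ and $\operatorname{Im}v$ stay bounded. Then
$k(f,\la)\in\sch$, and $k_v$ is again admissible. From now on $k$ and its
derivatives are evaluated at $(f,\la)$. Since $T$ is skew, the functional
$\int k\,dp$ has variational derivative
$$a_k=k_u-Tk_v .$$

The densities of the principal hierarchy in \cite{rai} are
$H_{h,n}=\frac1{n!}\int h(f)\la^n\,dp$, where $h(0)=0$, as convergence requires.
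They correspond to the admissible functions $k=h(u)v^n/n!$. We write $X_{h,n}$
for the resulting vector field $X_{a_k}=-f'\,\delta H_{h,n}/\delta f$.

\begin{lemma}\label{lem:rec}
Let $k$ be admissible, and put $a=a_k$, $b=a_{k_v}$ and
$\sigma=k_{uu}+\pi^2k_{vv}$. For every $Y\in\sch$,
\begin{equation}\label{da}
a'=W_b+\sigma f',\qquad D_Ya=B_bY+\sigma Y .
\end{equation}
Consequently $\nabla_YX_a=X_b\circ Y$.
\end{lemma}
\pf
Let $\de$ be $\de_p$ or $D_Y$, and let $\psi=k_{vv}\in\sch$, so that
$k_{uv}=b+T\psi$. By the chain rule,
\begin{align*}
\de a&=k_{uu}\,\de f+k_{uv}\,\de\la-T(k_{uv}\,\de f+\psi\,\de\la)\\
&=b\,\de\la-T(b\,\de f)+k_{uu}\,\de f
+\big[\de\la\,T\psi-T(\psi\,\de\la+\de f\,T\psi)\big].
\end{align*}
The square bracket equals $\pi^2\psi\,\de f$ by Lemma \ref{lem:tric}. This
proves \eqref{da}. On substituting \eqref{da} into
$\nabla_YX_a=a'Y-f'D_Ya$, the terms with $\sigma$ cancel, and \eqref{V} gives
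the last claim.
\epf

\subsection{The flows}

Now let $f=f(x,p)\in\sch(\mathbb{R}^2)$, so that $\de_x$ acts on coefficients as
$D_{f_x}$. Put $\{\alpha,\beta\}=\alpha_p\beta_x-\alpha_x\beta_p$. The
Poisson--Vlasov bracket and its Hamilton equations are
$$\{\mathcal{L},\mathcal{K}\}_{LP}=\iint f\Big\{\frac{\delta\mathcal{L}}{\delta f},
\frac{\delta\mathcal{K}}{\delta f}\Big\}\,dp\,dx,\qquad
f_t=\Big\{\frac{\delta\mathcal{K}}{\delta f},f\Big\}.$$
If the functions involved lie in $\om(\mathbb{R}^2)$ and one of them is a
Schwartz function, integration by parts gives
\begin{equation}\label{parts}
\iint\{\alpha,\beta\}=0,\qquad
\iint\gamma\,\{\alpha,\beta\}=\iint\alpha\,\{\beta,\gamma\}.
\end{equation}

\begin{thm}\label{thm:hier}
For every $Y\in\sch$ and $n\ge0$,
$$\nabla_YX_{h,0}=0,\qquad\nabla_YX_{h,n+1}=X_{h,n}\circ Y .$$
The flow $f_{t_{h,n}}=X_{h,n}\circ f_x$ is Hamiltonian, with Hamiltonian
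$\int H_{h,n+1}\,dx$, and all these flows commute. More generally, the
functionals $\iint k\,dp\,dx$ with $k$ admissible are in involution, and their
flows commute.
\end{thm}
\pf
The recursion is Lemma \ref{lem:rec} for $k=h(u)v^n/n!$. Next let $k$ be any
admissible function, with $a$, $b$, $\sigma$ as in that lemma, and let
$\mathcal{K}=\iint k$. By \eqref{nabla2} and the lemma, the Hamiltonian vector
field of $\mathcal{K}$ is
$$P:=\{a,f\}=\nabla_{f_x}X_a=X_b\circ f_x .$$
This gives the Hamiltonian form of the flows.

By Lemma \ref{lem:key} and \eqref{da},
$$D_P\la=TP=W_b\,\la_x-\la_p\,B_bf_x=\{a,\la\}-\sigma\{f,\la\}.$$
Let $\ell$ be another admissible function, let $\mathcal{L}=\iint\ell$, and put
$m(u,v)=\int_0^u(\sigma\ell_v)(s,v)\,ds$, which is admissible too. Then
$$D_P\,\ell(f,\la)=\{a,\ell(f,\la)\}-\{m(f,\la),\la\}.$$
Both brackets have a Schwartz entry, so \eqref{parts} yields
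$\{\mathcal{L},\mathcal{K}\}_{LP}=D_P\mathcal{L}=0$.

Commutativity follows in the usual way. Put $\tilde a=a_\ell$ and
$Q=\{\tilde a,f\}$, and take the variational derivative of the identity
$\iint f\{a,\tilde a\}=0$. By \eqref{parts} and the symmetry of the second
derivatives of $\mathcal{K}$ and $\mathcal{L}$, the result is
$\{a,\tilde a\}+D_Qa-D_P\tilde a=0$. The Jacobi identity for $\{\,,\}$ then
gives
$$D_QP-D_PQ=\big\{\{a,\tilde a\}+D_Qa-D_P\tilde a,\ f\big\}=0 .$$
\epf

\begin{exam}\rm
For $k=uv$ we have $a_k=p$. For $k=uv^2-\pi^2u^3/3$ we have $a_k=p^2+2A^0$, by
\eqref{Tp} and the identity $2T(f\,Tf)=(Tf)^2-\pi^2f^2$ from Lemma
\ref{lem:tric}. Now
$$W_a=a+\int\frac{\Delta a}{p-q}\,df(q),\qquad
B_aY=\int\frac{\Delta a}{p-q}\,Y(q)\,dq .$$
So the pair $(W_a,B_af_x)$ equals $(p,A^0_x)$ in the first case and
$(p^2+A^0,\,pA^0_x+A^1_x)$ in the second. The flows $X_a\circ f_x$ are therefore
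the two equations \eqref{vlasov}, which thus lie in the linear span of the
principal hierarchy.
\end{exam}

\section{Flat and canonical coordinates}\label{sec:coord}

The proofs above use no special coordinates, but the two observations behind
them can be read in those terms. Suppose that $f$ is real and $f'\neq0$ on an
interval, and let $w(\mu)$ be the inverse function there, the flat coordinate of
\cite{rai}. Differentiating $f(w(\mu))=\mu$ gives $D_{X_a}w=a(w)$. Thus $a$ is
the component of $X_a$ in the flat coordinates, and $\D_a$ is differentiation at
fixed $\mu$. Working with $\D_a$ keeps the simplicity of these coordinates
without inverting $f$. If $df$ is replaced by point masses $\epsilon_i$ at
$w_i$, then \eqref{F2} becomes
$$-\frac16\sum_i\epsilon_iw_i^3-\frac12\sum_{i\ne j}\epsilon_i\epsilon_j\,G(w_i-w_j),$$
a potential of the waterbag type found in \cite{chang,fs}.

Similarly, \eqref{J} says that for each $p$ the covector $Y\mapsto JY(p)$ is a
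common eigencovector of the operators $X_a\circ$, with eigenvalues $W_a(p)$.
Where the canonical coordinates $r(\alpha)$ of \cite{rai} are defined, their
differentials are the covectors $-JY(p)/f'(p)$. The polynomial argument in
Theorem \ref{thm:alg} is what lets us avoid asking whether these covectors
separate the tangent vectors. Finally, Lemma \ref{lem:key} with $Y=f_x$ shows
that, along every flow $f_t=X_a\circ f_x$, the functions $f$ and $\la$ satisfy
the same transport equation $\chi_t=W_a\,\chi_x-(B_af_x)\,\chi_p$. For the first
equation in \eqref{vlasov} this is classical \cite{gibbons}.

\end{document}
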